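# Comparing predictive ability under arbitrary instability: a finite-sample Student bound for the Diebold–Mariano test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the size of the Diebold–Mariano test with the Bartlett (Newey–West) variance estimate when the volatility and serial correlation of the loss differential change in an arbitrary way. For every $m$-dependent Gaussian scale mixture, the tail of the statistic at conventional levels lies below that of a scaled Student variable. The bound is explicit and holds in finite samples. A pattern of recurrent, very short shocks nearly attains it, and this gives the exact limit of the worst-case size. The result extends the theorem of Bakirov and Székely from independent observations to dependent observations and a kernel variance estimate. We also treat dependence of infinite range, symmetric shocks without moments, and shocks added to a conventional loss differential. Finally, we give conditions under which a crisis can be excluded after looking at the data without affecting the level.

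## 1 Introduction

A crisis such as COVID-19 places a few enormous loss differentials in an otherwise ordinary evaluation sample. Iacone, Rossini and Viselli (2024) show that one sufficiently large shift in the mean drives the absolute value of the Diebold and Mariano (1995, DM) statistic to one. They advise leaving such periods out of the comparison. This raises a more basic question. If two forecasts are equally accurate, but the variance and autocorrelation of their loss differential can change abruptly and by any amount, how often can the test reject?

The usual theory does not answer it. The normal approximation of Giacomini and White (2006), and refinements such as Cai, Lu and Zhang (2026), require that no small group of observations dominates the sample. The fixed-smoothing critical values of Kiefer and Vogelsang (2005), used for forecast evaluation by Coroneo and Iacone (2020), are derived for a stable variance. Casini (2024) shows that otherwise the limit depends on the whole variance path. Frederiksen, Matsui and Pedersen (2026) allow infinite variance but assume stationarity. In finite samples, Preinerstorfer and Pötscher (2016) show that tests of this kind can have size one, and Pötscher and Preinerstorfer (2018) give conditions under which some critical value controls size.

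The closest result is due to Bakirov and Székely (2005). They prove that Student's test is conservative, at two-sided levels up to 0.083, for *independent* Gaussian observations with arbitrary variances. Ibragimov and Müller (2010) apply it to time series by forming groups that are asymptotically independent. That approach uses a different statistic, and its guarantee is asymptotic. Independence between groups can also fail when a dominant shock straddles a boundary.

In this paper we prove a bound of the same kind for the textbook DM statistic and serially dependent data. Let $T$ be the sample size, $M$ the bandwidth and $m$ the range of dependence. At conventional levels,

$$
P(|t_{DM}|>c)\le P\left(|t_{\rho/\beta-1}|>c\sqrt{\rho-\beta}\right),\qquad \rho=1-\frac{m}{2M},\quad \beta=\frac MT+\frac{M^2-1}{3T^2}.
$$

Nothing else about the covariance matrix enters. To our knowledge this is the first such bound for the Newey and West (1987) statistic with dependent observations, and it is asymptotically sharp.

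The proof shows that a combination of $k$ short shocks can produce only a limited value of the statistic, and then converts this deterministic fact into a tail probability. The first step adapts the classical maximum principle for capacities (Landkof, 1972); the same capacity is called magnitude by Leinster (2013). The second uses a determinantal identity of Mutný, Dereziński and Krause (2020) and the formula of Craig (1991) for the normal tail.

Section 2 states the results and Section 3 evaluates the bounds numerically. Section 4 discusses the exclusion of crises, and Section 5 concludes. All proofs are in Appendix A.

## 2 Controlling size under arbitrary instability

### 2.1 The environment

Let $d=(d_1,\dots,d_T)'$ be the loss differentials, $\bar d$ their average and $\iota$ a vector of ones. With $c_l=T^{-1}\sum_{s>l}(d_s-\bar d)(d_{s-l}-\bar d)$, the DM statistic is

$$
t_{DM}=\sqrt T\,\frac{\bar d}{\widehat\sigma},\qquad \widehat\sigma^2=c_0+2\sum_{l=1}^{M}\frac{M-l}{M}\,c_l .
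$$

Equivalently, $t_{DM}=\iota'd/\sqrt{V(d)}$, where

$$
V(d)=(d-\bar d\iota)'K(d-\bar d\iota),\qquad K_{st}=(1-|s-t|/M)_+ .
$$

The event $|t_{DM}|>c$ is understood as $(\iota'd)^2>c^2V(d)$.

Throughout, $m$ and $M$ are integers with $0\le m\le M$ and $1\le M\le T/2$. For $h$-step forecasts the customary choice is $m=h-1$. With $\rho$ and $\beta$ as above, and a critical value $c$, put

$$
n=\frac\rho\beta,\qquad q=\left\lfloor\frac{T-M+1}{M+m}\right\rfloor,\qquad \gamma^2=\frac{\rho c^2}{1+\beta c^2}.
$$

For $\gamma\ge1$ and real $\nu>\gamma^2$, define

$$
B_\nu(\gamma)=P\left(\frac{\nu Z^2}{Z^2+\chi^2_{\nu-1}}>\gamma^2\right)=P\left(|t_{\nu-1}|>\gamma\sqrt{\frac{\nu-1}{\nu-\gamma^2}}\right),
$$

where $Z$ is standard normal and independent of $\chi^2_{\nu-1}$. Set $B_\nu(\gamma)=0$ for $\nu\le\gamma^2$.

### 2.2 The size of the DM test

**Assumption G.** *Conditionally on some $\sigma$-field $\mathcal V$, $d\sim N(0,\Sigma)$, with $\Sigma_{st}=0$ whenever $|s-t|>m$.*

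The matrix $\Sigma$ may be random or singular, and its entries may differ by any order of magnitude. Crises of any number, date, length and scale are therefore allowed. So are moving averages of independent Student or Cauchy innovations with time-varying coefficients.

Let $\operatorname{Size}(c)$ be the supremum of $P(|t_{DM}|>c)$ over all laws that satisfy Assumption G.

**Theorem 1.**

*(i) If $\gamma\ge1$, then*
$$
B_q(\gamma)\le\operatorname{Size}(c)\le\sup_{\nu\le n}B_\nu(\gamma).
$$

*(ii) If $\gamma^2\ge3$, the upper bound equals*
$$
B_n(\gamma)=P\left(|t_{n-1}|>c\sqrt{\rho-\beta}\right),
$$
*and it is at most $2\Phi(-\gamma)$.*

**Corollary 1.**

*(i) If $n\ge4$ and $\alpha\le0.05$, then $\operatorname{Size}(c_\alpha)\le\alpha$ for*
$$
c_\alpha=\frac{t_{n-1,\,1-\alpha/2}}{\sqrt{\rho-\beta}} .
$$

*(ii) If $M/T\to0$, $m/M\to r$ and $c^2(1-r/2)>3$, then*
$$
\operatorname{Size}(c)\to2\Phi\left(-c\sqrt{1-r/2}\right).
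$$

**Remark 1.** The two bounds differ only in their degrees of freedom, and $1/q-1/n=O(m/T+M^2/T^2)$ as $M/T\to0$. The lower bound comes from $q$ isolated shocks, each made of two equal values $m$ periods apart. Very short instabilities are thus close to least favourable when they recur.

**Remark 2.** For $M=1$ and $m=0$ we have $q=n=T$, and part (ii) of Theorem 1 is the Bakirov–Székely bound in the range $\gamma^2\ge3$. The proof does not use their theorem.

**Remark 3.** Since $V$ is invariant to a shift in the mean, $\bar d\pm c_\alpha\widehat\sigma/\sqrt T$ is a finite-sample confidence interval for a constant expected loss differential. When $m/M\to0$ and $M/T\to0$, $c_\alpha$ tends to the normal quantile. The guarantee then costs no local power in stable samples.

### 2.3 Weaker assumptions

#### 2.3.1 Dependence of infinite range

Write $\preceq$ for the positive semidefinite order.

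**Theorem 2.** *Fix $\kappa\in(0,1]$. Suppose that, conditionally on $\mathcal V$, $d\sim N(0,\Sigma)$ and $\kappa\Gamma\preceq\Sigma\preceq\Gamma$ for some $\Gamma$ with $\Gamma_{st}=0$ whenever $|s-t|>m$. Then the upper bounds of Theorem 1 apply to $P(|t_{DM}|>c)$, with $\rho$ replaced by $\kappa\rho$ everywhere, including in $n$ and $\gamma$.*

**Remark 4.** Let $d_s=\sigma_sx_s$, where $x_s$ is a centred stationary Gaussian process with a continuous positive spectral density $f$, and $(\sigma_s)$ is any sequence independent of it. The condition holds whenever $\kappa f_m\le f\le f_m$ for a trigonometric polynomial $f_m$ of degree $m$. One can take $\kappa\to1$ as $m\to\infty$, whatever the path of $\sigma_s$.

#### 2.3.2 Symmetric shocks

**Assumption S.** *Conditionally on $\mathcal V$, $d=\sum_r\epsilon_rv_r$ is a finite sum in which the $\epsilon_r$ are independent symmetric signs and each $v_r$ is a fixed vector supported on $m+1$ consecutive dates.*

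This covers $d_s=\sum_{j=0}^m\theta_{s,j}\eta_{s-j}$ for any independent symmetric variables $\eta_s$. No moments are required.

**Theorem 3.** *Under Assumption S, for $\gamma\ge1$,*
$$
P(|t_{DM}|>c)\le\gamma\,e^{(1-\gamma^2)/2}.
$$

**Remark 5.** Assumption G implies Assumption S, so the lower bound in Theorem 1 shows that the exponent $\gamma^2/2$ cannot be improved. For independent symmetric observations, sub-Gaussian bounds for Student's statistic go back to Efron (1969). Under dependence, Chen, Shao, Wu and Xu (2016) study block statistics under moment conditions.

#### 2.3.3 Shocks added to a conventional loss differential

As in Iacone, Rossini and Viselli (2024), we now add an unstable component to a regular one, $d=u+\xi$. The regular component need not be Gaussian or symmetric.

**Assumption U.** *$E(u)=0$, the eigenvalues of $\operatorname{Var}(u)$ are bounded uniformly in $T$, $\iota'u/\sqrt T\to_dN(0,\sigma^2)$, and $V(u)/T\to_p\sigma^2>0$.*

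**Theorem 4.** *Let Assumption U hold. For each $T$, let $\xi$ be independent of $u$ and satisfy the condition of Theorem 2. If $M/T\to0$, $m/M\to0$ and $\kappa\to1$, then for every $c>\sqrt3$,*
$$
\limsup_{T\to\infty}P(|t_{DM}|>c)\le2\Phi(-c).
$$

The law of $\xi$ may change freely with $T$. The usual test therefore keeps its asymptotic level uniformly over these shocks, including when they invalidate the central limit theorem.

## 3 Numerical illustration

Table 1 brackets the smallest critical value that gives size at most 5% under Assumption G. The lower end solves $B_q(\gamma)=0.05$ and the upper end is $c_{0.05}$. Both come from Student quantiles and are rounded outwards.

**Table 1.** Bounds on the smallest valid 5% critical value.

| $T$ | $M$ | $m$ | $q$ | $n$ | Lower | Upper |
|---|---|---|---|---|---|---|
| 20 | 2 | 1 | 6 | 7.32 | 2.92 | 3.01 |
| 80 | 2 | 0 | 39 | 39.75 | 2.04 | 2.05 |
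| 80 | 6 | 3 | 8 | 9.76 | 2.72 | 2.77 |
| 1000 | 100 | 0 | 9 | 9.68 | 2.39 | 2.41 |

The second row has the sample size and bandwidth of Iacone, Rossini and Viselli (2024). For $m=0$, the worst-case size is about 6.0% at 1.96, and about 5.2% at their critical value 2.032.

Dependence matters more. With $T=80$, $m=3$ and $M=4$, the worst-case size at 1.96 exceeds 16%. In the last row the usual fixed-smoothing critical value is below 2.3, so it does not control size even without serial correlation.

For $m\ge1$ the bound also suggests a bandwidth. With $z$ the normal quantile, to first order in $m/M$ and $M/T$,

$$
c_\alpha\approx z\left(1+\frac m{4M}+\frac{(z^2+3)M}{4T}\right).
$$

This approximation is smallest at $M=\sqrt{mT/(z^2+3)}$, or about $0.38\sqrt{mT}$ at the 5% level.

## 4 Excluding a crisis from the evaluation

Let $e^{(1)}$ and $e^{(2)}$ be the two vectors of forecast errors. Put $\Delta=e^{(1)}-e^{(2)}$, the disagreement between the forecasts, and $Y=e^{(1)}+e^{(2)}$, their common error. Under quadratic loss, $d_s=\Delta_sY_s$.

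**Corollary 2.** *Suppose that, conditionally on $\mathcal V$, $\Delta$ and $Y$ are independent and one of them is centred, Gaussian and $m$-dependent. Let the weights $\omega_1,\dots,\omega_T$ be any functions of the other one. Then $(\omega_sd_s)$ satisfies Assumption G, so the upper bounds of Theorem 1 and Corollary 1(i) apply to its DM statistic.*

The hypothesis holds, with either choice of factor, if the errors are conditionally jointly Gaussian, centred and $m$-dependent, and swapping the forecasts leaves their conditional law unchanged. For $m=0$, this last condition just says that the conditional mean squared errors are equal at each date. Conditioning on either factor of a product is also the idea behind the asymptotic results of Ding, Lei, Zhang and Zhou (2026).

The evaluator may therefore set $\omega_s=0$ wherever the common error is extreme, choosing the threshold after inspecting $Y$. The law of $Y$ is then unrestricted. Alternatively, the weights may depend on the disagreement $\Delta$. In either case the level is preserved, and the excluded loss differentials no longer inflate $\widehat\sigma$. This gives a finite-sample basis for the advice of Iacone, Rossini and Viselli (2024). Selection based on both factors, for example on $|d_s|$, is not covered.

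## 5 Conclusions

For conditionally Gaussian loss differentials with finite memory, no pattern of instability can push the size of the DM test at conventional levels above an explicit Student tail. The resulting critical values depend only on the sample size, the bandwidth and the range of dependence, and they are close to the smallest possible.

The finite-sample results require symmetry, and they require that volatility can be conditioned on. They do not cover skewed dominant shocks or feedback of the GARCH type. They also concern size: a large shock left in the sample can still destroy power.

## A Appendix

### A.1 The Bartlett estimate on a union of short periods

Extend $K_{st}$ to all integers, and extend vectors by zero outside $\{1,\dots,T\}$. With $W_t(w)=\sum_{t-M<s\le t}w_s$,

$$
w'Kx=\frac1M\sum_{t\in\mathbb Z}W_t(w)W_t(x).\tag{A.1}
$$

Hence $K$ is positive definite. For a nonempty set $E\subset\{1,\dots,T\}$, define

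$$
\operatorname{cap}(E)=\max_w\,(2\iota'w-w'Kw)=\max_{w\ne0}\frac{(\iota'w)^2}{w'Kw},
$$

where $w$ ranges over vectors supported on $E$.

**Lemma A.1.**

*(a) There is $p\ge0$ supported on $E$ with $Kp=1$ on $E$ and $\iota'p=\operatorname{cap}(E)$. It satisfies $p_s\ge1/2$ at $s=\min E$ and at $s=\max E$.*

*(b) If $E$ is covered by $k$ sets of $m+1$ consecutive dates, then $\operatorname{cap}(E)\le k/\rho$.*

*(c) $\operatorname{cap}(E)\le(T+M-1)/M$.*

*Proof.* (a) Let $p$ maximise $2\iota'w-w'Kw$ over *nonnegative* $w$ supported on $E$, and put $f=Kp$ on $\mathbb Z$. By optimality, $f\ge1$ on $E$, with equality where $p_s>0$. Moreover,

$$
f_{s+1}-2f_s+f_{s-1}=(p_{s+M}+p_{s-M}-2p_s)/M .
$$

So $f$ is convex between consecutive support points of $p$. It is also convex on the two outer half-lines, where it eventually vanishes. It follows that $f\le1$ everywhere, and hence $f=1$ on $E$. Thus $p$ solves the problem without the sign constraint, and $\operatorname{cap}(E)=\iota'p=p'Kp$.

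At $s=\min E$ we have $0\ge M(f_{s+1}-f_s)=\sum_{s<t\le s+M}p_t-p_s$. Therefore $1=f_s\le p_s+\sum_{s<t\le s+M}p_t\le2p_s$. The other end is symmetric.

(b) Call the covering sets $I_1,\dots,I_k$, and write $p=\sum_ip^{(i)}$ with $p^{(i)}\ge0$ supported on $I_i$. The entries of $K$ are nonnegative, so

$$
\operatorname{cap}(E)=2\iota'p-p'Kp\le\sum_i\left(2\iota'p^{(i)}-p^{(i)\prime}Kp^{(i)}\right)\le\sum_i\operatorname{cap}(I_i).
$$

Let $\delta_s$ be the unit vector at date $s$. For $I=\{s,\dots,s+m\}$, the vector $w=(\delta_s+\delta_{s+m})/(2\rho)$ satisfies $Kw=1$ on $I$. Hence $\operatorname{cap}(I)=\iota'w=1/\rho$.

(c) We have $M\iota'w=\sum_tW_t(w)$, and this sum has at most $T+M-1$ nonzero terms. Apply the Cauchy–Schwarz inequality and (A.1). ∎

The next lemma accounts for the subtraction of $\bar d$. Define the positive definite matrix $A$ by

$$
w'Aw=V(w)+\beta(\iota'w)^2 .
$$

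**Lemma A.2.** *If $w$ is supported on $E$, then $(\iota'w)^2\le\operatorname{cap}(E)\,w'Aw$.*

*Proof.* For $1\le s\le T$, put $e_s^-=\sum_{t\le0}K_{st}$, $e_s^+=\sum_{t>T}K_{st}$ and $e=e^-+e^+$. Then $(K\iota)_s=M-e_s$ and $\iota'e=(M^2-1)/3$. Expanding $V$ gives

$$
w'Aw=w'Kw+\frac2T(\iota'w)(e'w).\tag{A.2}
$$

We may assume $\iota'w=1$. Let $\lambda=1/\operatorname{cap}(E)$ and write $w=\lambda p+x$, with $p$ from Lemma A.1. Then $\iota'x=0$ and $w'Kw=\lambda+x'Kx$.

Let $s_-=\min E$, $s_+=\max E$, $j=(M-s_-)_+$ and $j'=(s_++M-1-T)_+$. Only the windows $(t-M,t]$ with $s_-\le t<s_++M$ can meet $E$. Such a window contains $(M-t)_++(t-T)_+$ dates outside the sample. By (A.1) and the Cauchy–Schwarz inequality,

$$
(e'x)^2\le\eta^2\,x'Kx,\qquad \eta^2=\frac1M\left(\sum_{i=1}^ji^2+\sum_{i=1}^{j'}i^2\right).
$$

Now $e^-_{s_-}=M^{-1}\sum_{i\le j}i$ and $e^+_{s_+}=M^{-1}\sum_{i\le j'}i$. Also $\sum_{i\le j}i^2=\frac{2j+1}3\sum_{i\le j}i$, and $j,j'<M$. Lemma A.1(a) therefore gives

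$$
\eta^2\le\frac{2M}3\left(e^-_{s_-}+e^+_{s_+}\right)\le\frac{4M}3\,e'p .
$$

Lemma A.1(c) and $T\ge2M$ give $\lambda T\ge2M/3$, so $\eta^2\le2\lambda T\,e'p$. Substituting in (A.2),

$$
w'Aw\ge\lambda+x'Kx-\frac{2\eta}T\sqrt{x'Kx}+\frac{2\lambda}Te'p\ \ge\ \lambda-\frac{\eta^2}{T^2}+\frac{2\lambda}Te'p\ \ge\ \lambda .\qquad∎
$$

Suppose now that $d=Lx$, where each column of $L$ is supported on $m+1$ consecutive dates. Put $a=L'\iota$ and $G=L'AL/\rho$. Lemmas A.1(b) and A.2 give

$$
(a'x)^2\le|x|_0\;x'Gx\quad\text{for all }x,\tag{A.3}
$$

where $|x|_0$ is the number of nonzero coordinates of $x$. The definition of $A$ gives

$$
(a'x)^2\le n\,x'Gx,\qquad\qquad |t_{DM}|>c\iff(a'x)^2>\gamma^2x'Gx .\tag{A.4}
$$

### A.2 From sparse vectors to tail probabilities

For a vector $a$, a positive definite matrix $G$ and $z>0$, define

$$
g(z)=z\,a'(I+zG)^{-1}a,\qquad D(z)=\det(I+zG),
$$

$$
\psi(z)=zD'(z)/D(z)=\operatorname{tr}\,zG(I+zG)^{-1}.
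$$

**Lemma A.3.** *Condition (A.3) implies $g\le\psi$.*

*Proof.* Expand in principal minors: $D(z)=\sum_Jz^{|J|}\det G_J$. Apply this expansion to $G+t\,aa'$ and compare the coefficients of $t$. This yields the identity of Mutný, Dereziński and Krause (2020), in the form

$$
g(z)D(z)=\sum_{J\ne\emptyset}z^{|J|}\det G_J\;a_J'G_J^{-1}a_J .
$$

By (A.3), $a_J'G_J^{-1}a_J\le|J|$. So the sum is at most $zD'(z)$. ∎

**Lemma A.4.** *Suppose $g\le\psi$ on $(0,\infty)$, $a'G^{-1}a\le n$ and $\gamma\ge1$. For $X\sim N(0,I)$,*

$$
P\left((a'X)^2>\gamma^2X'GX\right)\le\sup_{\nu\le n}B_\nu(\gamma).
$$

*Proof.* Call the probability $P_0$. It is zero unless $a'G^{-1}a>\gamma^2$, which we now assume.

*Step 1: an integral bound.* The matrix $Q=aa'/\gamma^2-G$ has one positive eigenvalue $\mu$. Its other eigenvalues are $-\lambda_j\le0$, and

$$
(1-z\mu)\prod_j(1+z\lambda_j)=\det(I-zQ)=D(z)\left(1-g(z)/\gamma^2\right).
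$$

The function $g$ is increasing, and $g(z_0)=\gamma^2$ at $z_0=1/\mu$. Craig's formula states that

$$
P(Z^2>y)=\frac1\pi\int_1^\infty\frac{e^{-yx/2}}{x\sqrt{x-1}}\,dx,\qquad y\ge0.\tag{A.5}
$$

Take $y=\sum_j\lambda_jZ_j^2/\mu$, average over the independent standard normals $Z_j$, and substitute $x=\mu z$. This gives

$$
P_0=\frac1\pi\int_{z_0}^\infty\frac{dz}{z\sqrt{D(z)\,(g(z)/\gamma^2-1)}} .
$$

Let $H(z)=\int_0^zg(t)\,dt/t$, which increases from $0$ to $\infty$. Since $g\le\psi$, we have $H\le\log D$. Regarding $g$ as a function of $H$, and writing $H_0=H(z_0)$,

$$
P_0\le\frac1\pi\int_{H_0}^\infty\frac{e^{-H/2}}{g\sqrt{g/\gamma^2-1}}\,dH .\tag{A.6}
$$

*Step 2: a monotone number of degrees of freedom.* Work in an orthonormal eigenbasis of $G$, with eigenvalues $\ell_j$, and put

$$
b_k(z)=\sum_j\frac{a_j^2}{\ell_j}\left(\frac{z\ell_j}{1+z\ell_j}\right)^k,\qquad \nu(z)=\frac{b_1^2}{b_2}.
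$$

Then $g=b_1$ and $zb_k'=k(b_k-b_{k+1})$. Consequently,

$$
\frac{dg}{dH}=1-\frac g\nu,\qquad z(\log\nu)'=2\left(\frac{b_3}{b_2}-\frac{b_2}{b_1}\right)\ge0,
$$

where the inequality is Cauchy–Schwarz. We also have $g<\nu\le b_0=a'G^{-1}a$. Hence $\nu_0=\nu(z_0)$ lies in $(\gamma^2,n]$.

*Step 3: comparison with constant degrees of freedom.* The function $(\nu_0-g)e^{H/\nu_0}$ has derivative $g\,(1/\nu-1/\nu_0)e^{H/\nu_0}$ with respect to $H$. It starts at $\nu_0$, is nondecreasing up to $H_0$, and is nonincreasing afterwards.

Let $g_*(H)=\nu_0(1-e^{-H/\nu_0})$, and define $H_*$ by $g_*(H_*)=\gamma^2$. The two monotonicity statements give, respectively,

$$
H_0\ge H_*\qquad\text{and}\qquad g(H_0+y)\ge g_*(H_*+y)\quad\text{for } y\ge0.
$$

The integrand in (A.6) decreases in both $H$ and $g$. We may therefore replace $(H_0,g)$ by $(H_*,g_*)$. Substituting $H=\nu_0\log(1+\lambda x)$ with $\lambda=\gamma^2/(\nu_0-\gamma^2)$, we obtain

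$$
P_0\le\frac1\pi\int_1^\infty\frac{(1+\lambda x)^{-(\nu_0-1)/2}}{x\sqrt{x-1}}\,dx .
$$

By (A.5), the right side equals $P(Z^2>\lambda\chi^2_{\nu_0-1})=B_{\nu_0}(\gamma)$. ∎

**Lemma A.5.** *If $\gamma^2\ge3$, then $B_\nu(\gamma)$ is nondecreasing in $\nu$ and tends to $2\Phi(-\gamma)$.*

*Proof.* For $\nu>\gamma^2$ we have $B_\nu(\gamma)=\int_\gamma^{\sqrt\nu}f_\nu$, where $f_\nu(x)\propto(1-x^2/\nu)^{(\nu-3)/2}$ is a density on $(0,\sqrt\nu)$. Since $\nu>3$, $f_\nu$ vanishes at $\sqrt\nu$ and we may differentiate under the integral.

With $y=x^2$, put

$$
\zeta=\partial_\nu\log f_\nu,\qquad \zeta_0=-\frac{\left(x(x^2-3)f_\nu\right)'}{f_\nu}=3-3y+\frac{(\nu-3)\,y(y-3)}{\nu-y}.
$$

Both functions have mean zero under $f_\nu$. Their derivatives are

$$
\frac{d\zeta}{dy}=\frac{y-3}{2(\nu-y)^2},\qquad \frac{d\zeta_0}{dy}=\frac{\nu(y-3)(2\nu-3-y)}{(\nu-y)^2}.
$$

Therefore

$$
\frac d{dy}\left(\zeta-\frac{\zeta_0}{4\nu(\nu-3)}\right)=\frac{(y-3)^2}{4(\nu-3)(\nu-y)^2}\ge0 .
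$$

An increasing function with mean zero has a nonnegative integral over every upper tail. Hence

$$
\partial_\nu B_\nu(\gamma)=\int_\gamma^{\sqrt\nu}\zeta f_\nu\ \ge\ \frac{\gamma(\gamma^2-3)f_\nu(\gamma)}{4\nu(\nu-3)}\ \ge\ 0 .
$$

The limit follows from the definition of $B_\nu$. ∎

### A.3 Proofs of the main results

**Proof of Theorem 1.** Condition on $\mathcal V$, and discard the trivial case $\Sigma=0$. The Cholesky factor of a positive semidefinite banded matrix has the same bandwidth. After deleting zero columns, $d=LX$, where $X\sim N(0,I)$, $L$ has full column rank, and each column of $L$ is supported on $m+1$ consecutive dates.

Thus $G$ is positive definite, and (A.3) and (A.4) hold. Lemmas A.3 and A.4 give the upper bound in (i). Part (ii) follows from Lemma A.5 and the identity $\gamma^2(n-1)/(n-\gamma^2)=c^2(\rho-\beta)$.

For the lower bound, let $s_i=M+(i-1)(M+m)$ and $v_i=(\delta_{s_i}+\delta_{s_i+m})/2$ for $i=1,\dots,q$. These vectors are supported in $[M,T-M+1]$, where $e=0$. Distinct ones are at least $M$ dates apart. By (A.2), $v_i'Av_i=\rho$ and $v_i'Av_j=0$ for $i\ne j$.

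The vector $d=\sum_iX_iv_i$ satisfies Assumption G. By (A.4), the test rejects exactly when $(\sum_iX_i)^2>\gamma^2\sum_iX_i^2$. This event has probability $B_q(\gamma)$. ∎

**Proof of Corollary 1.** (i) At $c=c_\alpha$ we have $B_n(\gamma)=\alpha$. Lemma A.5 gives $B_n(\sqrt3)\ge B_4(\sqrt3)=P(|t_3|>3)>0.05$. Hence $\gamma^2>3$, and Theorem 1(ii) applies.

(ii) Here $q,n\to\infty$ and $\gamma\to c\sqrt{1-r/2}$. The two bounds of Theorem 1 therefore have the stated common limit. ∎

**Proof of Theorem 2.** Condition on $\mathcal V$. Put $b=A^{-1/2}\iota$ and

$$
F_\Sigma(y)=I-\left(I+yA^{1/2}\Sigma A^{1/2}\right)^{-1}.
$$

Write $\Sigma=LL'$ with $L$ of full column rank, and let $a=L'\iota$ and $G=L'AL/(\kappa\rho)$. Then (A.4) holds with $\kappa\rho$ in place of $\rho$. For $y=z/(\kappa\rho)$,

$$
g(z)=\kappa\rho\;b'F_\Sigma(y)b,\qquad \psi(z)=\operatorname{tr}F_\Sigma(y).
$$

The same identities for $\Gamma$, with $\kappa=1$, together with Lemma A.3, give $\rho\,b'F_\Gamma(y)b\le\operatorname{tr}F_\Gamma(y)$ for all $y>0$.

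Matrix inversion reverses the order $\preceq$, and $\kappa x/(1+x)\le\kappa x/(1+\kappa x)$ for $x\ge0$. Hence

$$
\kappa F_\Gamma\preceq F_{\kappa\Gamma}\preceq F_\Sigma\preceq F_\Gamma .
$$

It follows that $g\le\kappa\rho\,b'F_\Gamma b\le\kappa\operatorname{tr}F_\Gamma\le\psi$. Lemmas A.4 and A.5 complete the proof. ∎

**Proof of Theorem 3.** The use of relative entropy below is in the spirit of Marton (1996). Condition on $\mathcal V$, and let $L$ have columns $v_r$. Let $U$ be the uniform law on sign vectors, and let

$$
\mathcal R=\{x\in\{-1,1\}^N:(a'x)^2>\gamma^2x'Gx\},
$$

where $N$ is the number of columns. We must bound $P_0=U(\mathcal R)$, and may assume $P_0>0$ and $\gamma>1$. Adding a small multiple of $I$ to $G$ preserves $\mathcal R$ and (A.3), so we may take $G$ positive definite.

Let $\mu$ be a mixture of $U(\cdot\mid\mathcal R)$ and $U$, with a small positive weight on $U$. Put $C=E_\mu(xx')$. Then $C$ is positive definite with unit diagonal, and

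$$
a'Ca>\gamma^2\operatorname{tr}(GC),\qquad \operatorname{KL}(\mu\|U)\le\log(1/P_0).
$$

Fix $\tau\in(0,1)$. Let $b=\tau Ca/\sqrt{a'Ca}$, and take the Cholesky decomposition $C-bb'=\Lambda\Lambda'$. Its determinant is $(1-\tau^2)\det C>0$. Let $\Omega=\operatorname{diag}(\Lambda_{ii})$.

For any $\theta>0$, the pair $\tilde a=\theta\Omega^{-1}a$, $\tilde G=\theta^2\Omega^{-1}G\Omega^{-1}$ satisfies (A.3). Completing squares on either side of Lemma A.3 at $z=1$ gives, for any vector $w$ and matrix $N_0$,

$$
2\tilde a'w-w'(I+\tilde G)w\ \le\ \tilde a'(I+\tilde G)^{-1}\tilde a\ \le\ \operatorname{tr}\tilde G(I+\tilde G)^{-1}\ \le\ \|I-N_0\|_F^2+\operatorname{tr}(N_0'\tilde GN_0).
$$

Take $w=\Omega b$ and $N_0=\Omega\Lambda$. Since $b_i^2+\sum_j\Lambda_{ij}^2=1$, this becomes

$$
2\theta\,a'b-\theta^2\operatorname{tr}(GC)\le\sum_i(1-\Lambda_{ii}^2).
$$

Maximising over $\theta$ yields

$$
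\tau^2\gamma^2\le\sum_i(1-\Lambda_{ii}^2).\tag{A.7}
$$

Let $r_i\le1$ be the squared diagonal entries of the Cholesky factor of $C$. Schur complements are monotone and $C-bb'\preceq C$. Hence $\Lambda_{ii}^2=k_ir_i$ with $0<k_i\le1$, and comparing determinants gives $\prod_ik_i=1-\tau^2$. Since $1-k_ir_i\le(1-r_i)-\log k_i$,

$$
\sum_i(1-\Lambda_{ii}^2)\le\sum_i(1-r_i)-\log(1-\tau^2).\tag{A.8}
$$

The number $r_i$ is the mean squared error, under $\mu$, of the best linear predictor of $x_i$ from $x_1,\dots,x_{i-1}$. It is at least that of the conditional mean. Pinsker's inequality and the chain rule for relative entropy then give

$$
\sum_i(1-r_i)\le\sum_iE_\mu\left[E_\mu(x_i\mid x_1,\dots,x_{i-1})^2\right]\le2\operatorname{KL}(\mu\|U).
$$

Combining this with (A.7) and (A.8),

$$
2\log(1/P_0)\ge\tau^2\gamma^2+\log(1-\tau^2).
$$

The choice $\tau^2=1-\gamma^{-2}$ proves the claim. ∎

**Proof of Theorem 4.** Let $\tilde K$ be the matrix of the quadratic form $V$. It is positive semidefinite with norm at most $M$. By independence and Assumption U, for some constant $C_0$,

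$$
E\left[(u'\tilde K\xi)^2\mid\xi\right]\le C_0\,|\tilde K\xi|^2\le C_0M\,V(\xi).
$$

Put $W=\sigma^2T+V(\xi)$. Since $W^2\ge4\sigma^2T\,V(\xi)$ and $M/T\to0$, we have $u'\tilde K\xi=o_p(W)$. Hence $V(u+\xi)/W\to_p1$.

Enlarging the probability space, take $u^*\sim N(0,\sigma^2I)$ such that $(u,u^*)$ is independent of $\xi$ and $\iota'(u-u^*)=o_p(\sqrt T)$. To do so, couple the two sums through their quantile functions, and then draw $u^*$ given its sum.

The vector $u^*$ also satisfies Assumption U, because $T-M\le\operatorname{tr}\tilde K\le T$ and $\operatorname{tr}\tilde K^2\le MT$. So $V(u^*+\xi)/W\to_p1$ as well. For any $c'\in(\sqrt3,c)$ it follows that

$$
P\left(|t_{DM}(u+\xi)|>c\right)\le P\left(|t_{DM}(u^*+\xi)|>c'\right)+o(1).
$$

The vector $u^*+\xi$ satisfies the condition of Theorem 2, with $\Gamma+\sigma^2I$ in place of $\Gamma$. Since $\kappa\rho\to1$ and $\beta\to0$, the right side is at most $2\Phi(-c')+o(1)$. Let $c'\uparrow c$. ∎

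**Proof of Corollary 2.** Add to $\mathcal V$ the factor on which the weights depend. Conditionally, $(\omega_sd_s)$ is a fixed diagonal matrix times a centred $m$-dependent Gaussian vector, so Assumption G holds.

For the sufficient condition stated after the corollary, swapping the forecasts maps $(\Delta,Y)$ to $(-\Delta,Y)$. All conditional covariances between $\Delta$ and $Y$ therefore vanish, and joint normality gives independence. ∎
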